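# The Hartle-Hawking wave function as Exact Nucleation from Zero Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the Hartle-Hawking (HH) wave function follows from canonical quantization for closed Friedmann-Lemaître-Robertson-Walker (FLRW) universes which are not solvable oscillators. For any number of scalar fields, and any smooth potential of moderate growth, the Wheeler-DeWitt equation has exactly one solution that tends to 1 at zero size. This solution is a limit of the propagator and is given by an everywhere convergent series. For analytic, slowly varying potentials we prove that its semiclassical limit is the sum of two complex no-boundary instantons, with their exact action and prefactor and an error of order $\hbar^{1/2}$. A single Airy formula describes the passage from imaginary to real time. For slow-roll potentials lying between two positive constants, the result holds after any number of e-folds.

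**PhySH:** Quantum cosmology.

**Keywords:** Hartle-Hawking wave function; Wheeler-DeWitt equation; complex time; slow-roll inflation.

## 1 Introduction

The no-boundary proposal of Hartle and Hawking (HH) [1] builds the quantum state of a closed universe from compact regular geometries. These geometries are complex, and the path integral which should select them has no agreed contour. It is therefore natural to seek the same state by canonical quantization.

Feleppa, Licata and Corda [2] did this for flat de Sitter space. They reduced the dynamics to an inverted oscillator and identified the HH wave function with its propagator from zero size, as Ali, Hassan and Husain had done in dust time [3]. The modulus of that kernel is independent of the size and lacks the HH exponential weight. The method also fails once curvature and a scalar field are included [3].

Exact treatments of closed universes rely on special potentials. These are the constant potential [4-7] and combinations of $e^{\pm2\phi}$ [8-10], which are not of slow-roll type. Even there, the contributing saddles depend on the contour or on the initial data, and the general definition of the state is raised as an open question in [9].

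For slow-roll potentials there are two approximate approaches. The first imposes $\Psi\to1$ at zero size [11, 12], or a similar condition [13], and neglects the field derivatives in the Wheeler-DeWitt (WDW) equation. The second constructs complex instantons [14-16]. Janssen [16] leaves open which of these contribute, while Halliwell, Hartle and Hertog [17] make the choice part of the definition of the state. To our knowledge, no exact solution has been shown to have the HH asymptotics for a general slow-roll potential.

Here we prove that the solution singled out by the condition of Hawking and Page [11, 12] has these asymptotics, without dropping any term of the WDW equation. In Section 2 we construct this solution (Theorem 1). In Section 3 we describe the instantons and state the nucleation formula (Theorem 2), which is proved in Section 4. In Section 5 we extend it to all later times (Theorem 3). We conclude by comparing it with earlier derivations.

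## 2 A Cosmological Lagrangian with curvature and scalar fields

Consider the line element $ds^2=\frac{2G}{3\pi}(d\tau^2+a^2d\Omega_3^2)$ and $n\ge1$ canonical scalars $\Phi$ with potential $\mathcal V$. Put $\phi=(4\pi G/3)^{1/2}\Phi$ and $V=16G^2\mathcal V/9$. Einstein's action gives the Euclidean Lagrangian

$$L=\tfrac12\left(-a\dot a^2+a^3\dot\phi^2-a+a^3V\right).\tag{1}$$

With $\partial$ the gradient in $\phi$, the equations of motion and the constraint are

$$\ddot a=-(V+2\dot\phi^2)a,\qquad \frac{d}{d\tau}(a^3\dot\phi)=\tfrac12a^3\partial V,\qquad \dot a^2=1+a^2\dot\phi^2-a^2V.\tag{2}$$

For constant $V$ and $\phi$, the first equation is the oscillator in imaginary time. In general its frequency depends on the solution.

Set $q=a^2=e^{2\alpha}$. Canonical quantization gives

$$\hbar^2\Box\Psi=(q^2-q^3V)\Psi,\qquad \Box=\partial_\alpha^2-\Delta_\phi.\tag{3}$$

We write $\nabla f\cdot\nabla g=f_\alpha g_\alpha-\partial f\cdot\partial g$, with no complex conjugation. Equations (2) and (3) are invariant under

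$$(V,q,\tau,\hbar)\to(\lambda V,\;q/\lambda,\;\tau/\sqrt\lambda,\;\hbar/\lambda).\tag{4}$$

Call a solution *regular* if, for some $\delta>0$, both $\Psi-1$ and $\Psi_\alpha$ are $O(a^\delta)$ as $a\to0$ in each past cone $|\phi|\le\rho-\alpha$. Expanding in $q$, in the spirit of the series solutions of [18], one finds

$$\Psi=\sum_{k\ge0}q^k\Psi_k(\phi),\qquad \Psi_k=\hbar^{-2}(4k^2-\Delta)^{-1}(\Psi_{k-2}-V\Psi_{k-3}),\tag{5}$$

with $\Psi_0=1$ and $\Psi_{\pm1}=0$.

**Theorem 1.** *Let $V$ be smooth, with $|V|\le Ce^{\kappa|\phi|}$ and $0\le\kappa<6$. Then (5) converges for all complex $q$ and is the only regular solution of (3). It is the limit, as $\alpha'\to-\infty$, of the solution with data $\Psi=1$, $\Psi_\alpha=0$ at $\alpha=\alpha'$.*

Thus $\Psi$ is the propagator from zero size, integrated with unit weight over the initial field.

*Proof.* Let $\omega_\lambda(\phi)$ be the mean of $e^{\lambda\,\mathbf e\cdot\phi}$ over unit vectors $\mathbf e$. It increases with $\lambda\ge0$ and obeys $\Delta\omega_\lambda=\lambda^2\omega_\lambda$. Chebyshev's integral inequality gives $\omega_\lambda\omega_{\lambda'}\le\omega_{\lambda+\lambda'}$.

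Fix $\lambda\in(\kappa/3,2)$, so that $|V|\le C\omega_{3\lambda}$. The resolvent in (5) is convolution with a positive kernel, so by induction

$$|\Psi_k|\le c_k\omega_{\lambda k}\le c_ke^{\lambda k|\phi|},\qquad c_k=\frac{c_{k-2}+Cc_{k-3}}{(4-\lambda^2)\hbar^2k^2}.\tag{6}$$

Since $c_k^{1/k}\to0$, the series converges. By (5) and local elliptic estimates, so do its derivatives. It is regular because $qe^{\lambda|\phi|}=O(a^{2-\lambda})$ in a past cone.

For uniqueness, let $B_\rho$ be the real ball of radius $\rho$. Finite propagation speed gives (compare [19])

$$\|\cos(x\sqrt{-\Delta})w\|_{L^2(B_\rho)}\le\|w\|_{L^2(B_{\rho+|x|})}.\tag{7}$$

Hence any solution $w$ of (3), measured in $L^2(B_{\rho-\alpha})$, obeys

$$\|w(\alpha)\|\le\|w(\alpha')\|+(\rho-\alpha')\|w_\alpha(\alpha')\|+\frac{C}{\hbar^2}\int_{\alpha'}^\alpha(\rho-\beta)(e^{4\beta}+e^{(6-\kappa)\beta})\|w(\beta)\|\,d\beta .$$

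The weight is integrable at $-\infty$. By Gronwall's inequality, data of size $O(e^{\delta\alpha'})$ produce a solution that tends to zero, locally in $L^2$, as $\alpha'\to-\infty$. Applied to differences of solutions, this proves both remaining claims. ∎

If $V$ is holomorphic in a tube $|\mathrm{Im}\,\phi|<R$ and obeys the same bound there, so do the $\Psi_k$, with $\mathrm{Re}\,\phi$ in (6). For $V=0$ the series is the Bessel function $I_0(q/2\hbar)$.

## 3 Problems with the complex instantons

A no-boundary instanton solves (2) with $a=0$, $\dot a=1$, $\phi=\varphi$, $\dot\phi=0$ at $\tau=0$. Both $\tau$ and $\varphi$ may be complex. Minus its action, and its amplitude, are

$$S=\int_0^\tau a(1-a^2V)\,d\tau',\qquad A=\mathcal D^{-1/2},\qquad \mathcal D=a^2\det\frac{\partial(a,\phi)}{\partial(\tau,\varphi)}.\tag{8}$$

The first variation gives $dS=a^2\dot a\,d\alpha-a^3\dot\phi\cdot d\phi$, that is, $\nabla S=a^3\partial_\tau$. Also $d\alpha\,d^n\phi=a^{-3}\mathcal D\,d\tau\,d^n\varphi$, so $A^2\nabla S$ has no divergence. Therefore

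$$(\nabla S)^2=q^2-q^3V,\qquad 2\nabla S\cdot\nabla A+A\,\Box S=0.\tag{9}$$

The amplitude diverges at zero size and again where the Euclidean region ends. Beyond that point $\varphi$ is complex, so estimates at real $\phi$ do not suffice.

**Small size.** Write (2) as

$$a=\tau-\int_0^\tau(\tau-\tau')(V+2\dot\phi^2)a\,d\tau',\qquad \dot\phi=\frac1{2a^3}\int_0^\tau a^3\partial V\,d\tau'.$$

Let $V$ be holomorphic with $|V|\le M$ on a complex unit ball, and let $\varphi$ lie in the concentric ball of radius $3/4$. For small $M$, these equations define a contraction for the even holomorphic functions $a/\tau$ and $\dot\phi/\tau$ on $|\tau|<2$. The fixed point is holomorphic in $\varphi$ and Lipschitz in $V$.

It gives $\phi-\varphi=O(M\tau^2)$, while $q$, $2S$ and $\mathcal D$ all equal $\tau^2(1+O(M\tau^2))$. Invert for $(\tau^2,\varphi)$ and use (4) to remove the smallness of $M$. For $M|q|$ below a constant and $\phi$ in the ball of radius $1/2$, one obtains holomorphic functions $s,b$ with

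$$S=\frac q2+s,\qquad A=q^{-1/2}b,\qquad |s|\le CM|q|^2,\qquad |b-1|\le CM|q|.\tag{10}$$

**The turning surface.** Shift $\phi$ and use (4), so that the field value of interest is $\phi=0$ and $V(0)=1$. We assume that $V$ is real for real $\phi$, is holomorphic for $|\mathrm{Im}\,\phi|<R$, and obeys there

$$|V(\phi)-1|\le\epsilon\,e^{|\mathrm{Re}\,\phi|/2}.\tag{11}$$

For given $R$ and $\epsilon$, this covers $m^2\phi^2$ and every other even monomial at sufficiently large field. It also covers $1+\cos(\phi/f)$ at large $f$, away from its zeros.

Fix $q_0\in(0,1/4)$ and $N\ge1$. Let $\Omega$ be the set of complex $q$ within $q_0/2$ of $[q_0,e^{2N}+1]$. Below, $O(\epsilon)$ may depend on $n,q_0,N,R$. Domains are shrunk slightly where needed, so that these bounds also hold for derivatives.

For $V=1$ the instanton is $a=\sin\tau$, $\phi=\varphi$. Put $z=\cos\tau$ and consider the domain $1-z^2\in\Omega$, which is star-shaped and avoids $z=\pm1$. By continuous dependence the instantons of $V$ extend to it, with

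$$q=1-z^2+O(\epsilon),\quad \phi=\varphi+O(\epsilon),\quad \dot\phi=O(\epsilon),\quad S=\tfrac13(1-z^3)+O(\epsilon).$$

Use $(z,\phi)$ as coordinates, for $|\phi|<R-2$. By Rouché's theorem $q$ has one critical point $z_c(\phi)$, with value $q_c(\phi)$. Since $(q_c-q)/(z-z_c)^2=1+O(\epsilon)$, one can write $q=q_c-\xi^2$ with a holomorphic coordinate $\xi=z+O(\epsilon)$.

At fixed $\phi$ one has $S_\xi=-\xi\dot a$, so the odd part of $S$ vanishes to third order in $\xi$. The determinant $\mathcal D=\xi(q+O(\epsilon))$ vanishes to first order. Separating even and odd parts, as in [20], gives

$$S=\theta-\tfrac13\zeta^3,\qquad A=\zeta^{-1/2}(f+\zeta g),\qquad t=-\zeta^2.\tag{12}$$

Here $\zeta=\xi(1+O(\epsilon))$ is odd in $\xi$. The functions $\theta,t,f,g$ are holomorphic in $(q,\phi)$ and real at real points, and

$$\theta=\tfrac13+O(\epsilon),\quad t=q-1+O(\epsilon),\quad f=q^{-1/2}+O(\epsilon),\quad g=O(\epsilon).$$

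We call $t=0$ the *nucleation surface*. Below it, $\zeta>0$ gives the real instanton which continues (10). Above it, $\zeta=\pm i\sqrt t$ gives two conjugate instantons, with amplitudes $A_\pm$ and

$$S_\pm=\theta\pm i\sigma,\qquad \sigma=\tfrac13t^{3/2}.$$

By (2), $S_q^2=\frac14(1-qV+O(\epsilon^2))$. Integrate this at fixed $\phi$ from $q=0$ to each branch, avoiding $q=1$, and take the mean. The maximum principle extends the result across $q=1$, giving

$$\theta=\frac1{3V(\phi)}+O(\epsilon^2).\tag{13}$$

Finally, define

$$\mathcal A(t)=2\sqrt\pi\,(2\hbar)^{-1/6}\mathrm{Ai}\big(-(2\hbar)^{-2/3}t\big),\qquad \mathcal B=2\hbar\mathcal A',\qquad m(t)=\langle t\rangle^{-1/4}E(t).$$

Here $\langle t\rangle=|t|+\hbar^{2/3}$, while $E=e^{-|t|^{3/2}/3\hbar}$ for $t<0$ and $E=1$ for $t\ge0$.

**Theorem 2.** *For every $n$ and $N$ there are $R$ and $\epsilon_0>0$ with the following property. If (11) holds with $\epsilon\le\epsilon_0$, then, as $\hbar\to0$, the solution (5) obeys*

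$$\Psi=\sqrt{\hbar/\pi}\;e^{\theta/\hbar}\left[f\mathcal A+g\mathcal B+O(\hbar^{1/2}m)\right],\tag{14}$$

*uniformly for real $|\phi|\le1/2$ and $1/2\le q\le e^{2N}$. At every fixed $q>0$ below the nucleation surface,*

$$\Psi=\sqrt{\hbar/\pi}\;A\,e^{S/\hbar}\left[1+O(\hbar^{1/2})\right].\tag{15}$$

*At fixed points above it,*

$$\Psi=\sqrt{\hbar/\pi}\left[A_+e^{S_+/\hbar}+A_-e^{S_-/\hbar}+O(\hbar^{1/2})\,e^{\theta/\hbar}\right].\tag{16}$$

The exponents are the exact instanton actions, to all orders in slow roll. The parameter $\epsilon$ stays fixed as $\hbar\to0$.

## 4 The Passage from Imaginary to Real Time

The proof uses norms on complex domains that shrink as the universe grows. The following form of Nagumo's argument [21] controls the loss of derivatives.

**Lemma.** *Let $\mathcal M(T,r)\ge0$ be bounded for $0\le T\le T_1$ and $0\le r<r_1-cT$. Suppose that, with $d=(r_1-cT'-r)/2$,*

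$$\mathcal M(T,r)\le\delta+\int_0^T\left[J\mathcal M(T',r)+\left(\frac Kd+\frac{K^2(T-T')}{d^2}\right)\mathcal M(T',r+d)\right]dT'.$$

*If $c\ge16K$, then $\mathcal M(T,r)\le3r_1\delta\,e^{4JT}/(r_1-cT-r)$.*

*Proof.* Put $\rho=r_1-cT-r$ and $\mathcal N=\sup\rho\,e^{-4JT}\mathcal M$. Then $\mathcal M(T',r+d)\le\mathcal Ne^{4JT'}/d$. The three integrals are at most $\mathcal Ne^{4JT}/\rho$ times $1/4$, $4K/c$ and $4K^2/c^2$ respectively. Hence $\mathcal N\le r_1\delta+\frac{33}{64}\mathcal N$. ∎

**Leaving zero size.** Take $\epsilon e^{R/2}\le1$. For $\alpha\le\alpha_0\le-1$ and $0\le r\le1/4$, define

$$\|v\|_{\alpha,r}=\sup_{|\beta|\le r,\ |\eta|\le R-3+r}\|v(\alpha+\beta,\,\cdot+\eta)\|_{L^2(B_{|\alpha|})},$$

with $\beta$ and $\eta$ complex. Cauchy's formula gives $\|\nabla v\|_{\alpha,r}\le Cd^{-1}\|v\|_{\alpha,r+d}$.

Within unit distance of these sets, (11) gives $|V|\le2q^{-1/4}$. So (10) applies if $\alpha_0$ is sufficiently negative, and

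$$\nabla s,\ \Box s=O(q^{7/4}),\qquad b-1,\ \nabla b,\ \Box b=O(q^{3/4}).$$

The constants in this step depend only on $n$.

Let $h=e^{-q/2\hbar}I_0(q/2\hbar)$, which solves $\hbar h_{\alpha\alpha}+2q(h_\alpha+h)=0$. For $|\arg q|\le1/2$, the functions $h,h_\alpha,h_{\alpha\alpha}$ are $O(m_0)$, where $m_0=(1+|q|/\hbar)^{-1/2}$.

Write $\Psi=e^{S/\hbar}(hb+v)$. Using (9), the WDW equation becomes

$$(\hbar^2\Box-q^2)(e^{q/2\hbar}v)=\hbar e^{q/2\hbar}\mathcal F,\tag{17}$$

$$\mathcal F=-2\nabla s\cdot\nabla v-v\,\Box s-\hbar\left(2h_\alpha b_\alpha+h\,\Box b-q^{-1}s_\alpha b\,h_{\alpha\alpha}\right).$$

The volume of the ball contributes a factor $|\alpha|^{n/2}\le Cq^{-1/8}$, so

$$\|\mathcal F\|_{\alpha,r}\le Cq^{7/4}d^{-1}\|v\|_{\alpha,r+d}+C\hbar\,q^{5/8}m_0.\tag{18}$$

For $n=1$, the coordinates $\frac q2e^{\pm2\phi}$ turn (17) into a Klein-Gordon equation with constant tachyonic mass. Its retarded kernel is $\frac12I_0(\ell/\hbar)$, where

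$$\ell^2=\tfrac14(q^2+q'^2-2qq'\cosh2x),\qquad x=\phi-\phi'.$$

A Fourier transform in $\phi$ extends this to any $n$. The shift by $\beta$ replaces $1/\hbar$ in the kernel by $p=e^{2\beta}/\hbar$. Therefore

$$v(\alpha+\beta)=\frac1{2\hbar}\int_{-\infty}^\alpha d\alpha'\int_{|x|\le\alpha-\alpha'}dx\;e^{-p(q-q')/2}I_0(p\ell)\cos(x\sqrt{-\Delta})\,\mathcal F(\alpha'+\beta).\tag{19}$$

No term comes from $\alpha'=-\infty$, since (6) and (10) give $v,\nabla v=O(q^{3/4})$ at fixed $\hbar$.

Now $|I_0(p\ell)|\le I_0(\ell\,\mathrm{Re}\,p)$, and the $x$-integral of the latter is twice the Green function of the $\phi$-independent equation. With $Z=\frac q2\mathrm{Re}\,p$ and $Z'=\frac{q'}2\mathrm{Re}\,p$, this gives

$$e^{Z'-Z}\!\int I_0(\ell\,\mathrm{Re}\,p)\,dx=e^{Z'-Z}\left[I_0(Z)K_0(Z')-K_0(Z)I_0(Z')\right]\le C\,m_0(q)\sqrt{\hbar/q'}.$$

Insert this bound, (7) and (18) into (19), and use $m_0(q')\le\min(1,\sqrt{\hbar/q'})$. For $\mathcal M=\|v\|_{\alpha,r}/m_0$ one finds

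$$\mathcal M(\alpha,r)\le C\hbar^{1/2}+C\int_{-\infty}^\alpha q'^{\,3/4}d^{-1}\mathcal M(\alpha',r+d)\,d\alpha'.$$

Apply the Lemma with $T=q^{3/4}$, $r_1=1/4$ and $c=16K$. Fix $q_0=e^{2\alpha_0}$ so small that $cq_0^{3/4}\le1/8$. Then $\mathcal M(\alpha,1/16)\le C\hbar^{1/2}$.

The mean value inequality makes this bound pointwise. Since $h=\sqrt{\hbar/\pi q}\,(1+O(\hbar))$ at fixed $q$, we have proved (15) for $0<q\le q_0$. It also holds uniformly on the complex domain $|\alpha-\alpha_0|\le1/16$, $|\phi|\le R-3$.

**Crossing the nucleation surface.** We use the ansatz of Kravtsov and Ludwig [22]. Put $F=(\nabla t)^2=4q^2+O(\epsilon)$. Equations (9) hold for both signs of $\zeta$ in (12), and so split into

$$\nabla\theta\cdot\nabla t=0,\qquad (\nabla\theta)^2-\tfrac14tF=q^2-q^3V,\tag{20}$$

$$\begin{aligned}2\nabla\theta\cdot\nabla f+f\,\Box\theta&=t\,\nabla t\cdot\nabla g+\tfrac12(F+t\,\Box t)g,\\ 2\nabla\theta\cdot\nabla g+g\,\Box\theta&=-\nabla t\cdot\nabla f-\tfrac12f\,\Box t.\end{aligned}\tag{21}$$

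By (20), the function $w=\sqrt{\pi/\hbar}\,e^{-\theta/\hbar}\Psi$ solves $\mathcal Pw=0$, where

$$\mathcal P=\hbar^2\Box+\hbar(2\nabla\theta\cdot\nabla+\Box\theta)+\tfrac14tF.\tag{22}$$

Let $w_0=f\mathcal A+g\mathcal B$. Since $2\hbar\mathcal B'=-t\mathcal A$, equations (21) cancel the terms of order $\hbar$, leaving

$$\mathcal Pw_0=\hbar^2(\mathcal A\,\Box f+\mathcal B\,\Box g).$$

Define coordinates $y=\phi+O(\epsilon)$ by $\nabla t\cdot\nabla y=0$, with $y=\phi$ at $t=0$. In the coordinates $(t,y)$, the operator $\Box-F\partial_t^2-(\Box t)\partial_t$ contains only $y$-derivatives. So does $\nabla\theta\cdot\nabla$.

Let $2\mu_t/\mu=-\Box t/F$, with $\mu=1$ at $t=0$. Then $W=(w-w_0)/\mu$ obeys

$$\hbar^2W_{tt}+\tfrac14tW=\hbar L_1W+\hbar^2L_2W+O(\hbar^2m).\tag{23}$$

Here $L_j$ is an operator of order $j$ in $y$, with holomorphic coefficients independent of $\hbar$. These are within $O(\epsilon)$ of their values for $V=1$, which do not depend on $y$. For small $\epsilon$ they are therefore bounded independently of $R$.

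We use (23) for complex $|y|<R-4$ and *real* $t\in[t_0,e^{2N}]$, where $t_0=q_0-1$. At $t_0$, the previous step, the asymptotics of Ai and Cauchy's formula give

$$|W|+\hbar|W_t|\le C\hbar^{1/2}E(t_0).$$

Let $\mathcal C$ be defined like $\mathcal A$, with Bi in place of Ai. The standard Airy bounds [23] read

$$|\mathcal A|+\frac{\hbar|\mathcal A'|}{\langle t\rangle^{1/2}}\le\frac{CE}{\langle t\rangle^{1/4}},\qquad |\mathcal C|+\frac{\hbar|\mathcal C'|}{\langle t\rangle^{1/2}}\le\frac{C}{\langle t\rangle^{1/4}E}.$$

The Green function of $\partial_t^2+t/4\hbar^2$ is $\mathcal G=\frac\hbar2[\mathcal A(t)\mathcal C(t')-\mathcal C(t)\mathcal A(t')]$. For $t'\le t$ it satisfies

$$|\mathcal G(t,t')|\,\frac{m(t')}{m(t)}\le C\min\left(\hbar\langle t'\rangle^{-1/2},\;t-t'\right).\tag{24}$$

The first bound holds because $E$ is nondecreasing. It implies the second when $t-t'\ge\hbar^{2/3}$. Otherwise $\langle\cdot\rangle$ varies by at most a factor 2 on $[t',t]$, and one integrates $|\mathcal G_t|\le CE(t)/E(t')$.

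Solve (23) by variation of constants. The data at $t_0$ contribute $O(\hbar^{1/2}m)$ and the source contributes $O(\hbar m)$. Use the first bound in (24) for $L_1$ and the second for $L_2$. Cauchy's estimates then give the hypothesis of the Lemma, with

$$\mathcal M=\sup_{|y|\le r}\frac{|W|}{m},\qquad T=\int_{t_0}^t(1+|t'|^{-1/2})\,dt',\qquad \delta=C\hbar^{1/2},\qquad r_1=R-4.$$

The constant $K$ and the final time $T_1$ depend only on $n$ and $N$. Choose $c=16K$, then $R=cT_1+6$, and finally $\epsilon_0$. The Lemma gives

$$|W|\le C\hbar^{1/2}m(t)\qquad\text{for complex }|y|\le1.\tag{25}$$

This proves (14). The asymptotics of Ai give (16) and the rest of (15), so Theorem 2 is proved. ∎

## 5 What does the wave function keep of its nucleation?

In Theorem 2 the required flatness depends on the number $N$ of e-folds. We now remove this dependence, so that the field may roll over a range in which $V$ changes by a large factor.

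**Theorem 3.** *For every $n$ and $V_1>1$ there are $R$ and $\epsilon_0>0$ with the following property. Let $V$ be holomorphic with $|\partial V|\le\epsilon\le\epsilon_0$ for $|\mathrm{Im}\,\phi|<R$, and let $1\le V\le V_1$ for real $\phi$. Then the instantons $S_\pm$ exist at every real point above the nucleation surface, and (16) holds there, uniformly on compact subsets. Moreover*

$$\theta=\frac1{3V(\phi_*)}+O(\epsilon^2),\tag{26}$$

*where $\phi_*$ is the field value at which the integral curve of $\nabla\sigma$ through the point meets the nucleation surface.*

After the scaling (4), this covers $V(\phi/f)$ at large $f$, for any $V$ which is bounded and holomorphic in a tube and has a positive lower bound at real points.

*Proof.* Condition (11) holds around every real field value, with $\epsilon$ replaced by $(R+2)\epsilon$. So Theorem 2 applies at all $\phi$, with $N$ to be chosen in terms of $V_1$. Below, $C$ and the $O$-bounds do not depend on the final time unless stated, while $C_*$ may.

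**The instantons at late times.** With a prime for $d/d\alpha$ and $u=\phi'$, equations (2) give

$$u'=\mathcal U\equiv-(1-u^2)\left[3u+\frac{u+q\,\partial V/2}{qV-1}\right].\tag{27}$$

Start at $e^{2\alpha_1}=4$. Put $\varrho=\varrho_0e^{\alpha_1-\mathrm{Re}\,\alpha}$, with $\varrho_0$ small and fixed, and consider

$$\mathcal T=\{\mathrm{Re}\,\alpha\ge\alpha_1,\ |\mathrm{Im}\,\alpha|\le\varrho,\ |\mathrm{Im}\,\phi|\le\varrho\}.$$

The two families of instantons define velocity fields $u_\pm(\alpha,\phi)$. Initially $u_\pm$ and $P_\pm=\partial u_\pm$ are $O(\epsilon)$.

For $u=O(\epsilon)$ we have $\mathcal U|_{u=0}=O(\epsilon)$ and $\mathcal U_\phi=O(\epsilon)$. The Hermitian part of $\mathcal U_u$ is at most $-2$. Along a trajectory at fixed $\mathrm{Im}\,\alpha$, one has $P'=\mathcal U_\phi+\mathcal U_uP-P^2$. Along a $+$ trajectory, one has

$$(u_+-u_-)'=\mathcal U(u_+)-\mathcal U(u_-)-P_-(u_+-u_-).$$

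It follows that

$$|u_\pm|+|\partial u_\pm|+|\partial_\alpha u_\pm|\le C\epsilon,\qquad |u_+-u_-|\le C\epsilon\varrho,\tag{28}$$

as long as the trajectories, followed backwards, stay in $\mathcal T$.

At real points $u_-=\bar u_+$, so (28) implies $|\mathrm{Im}\,u_\pm|\le C\epsilon\varrho$ on $\mathcal T$. This is less than the rate $\varrho$ at which $\mathcal T$ narrows, so backward trajectories do stay inside. The bound on $P_\pm$ keeps the flow invertible over time steps of fixed length. By continuation, $u_\pm$, $S_\pm$ and $A_\pm$ are holomorphic on all of $\mathcal T$, and (28) holds there.

**Coordinates.** In components,

$$\nabla S_\pm=\pm ie^{3\alpha}H_\pm\,(1,u_\pm),\qquad H_\pm^2=\frac{V-1/q}{1-u_\pm^2}.\tag{29}$$

Define $\nu$ by $\sigma=e^{3\nu}/3$. The ratio $\Sigma=e^{3(\nu-\alpha)}$ obeys $\Sigma_\alpha=\frac32(H_++H_-)-3\Sigma$. At real points it therefore lies between positive constants. So does $\nu_\alpha$, and $\nu-\alpha$ is bounded.

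By (28) and (29), $\partial\nu$, $\partial\nu_\alpha$ and $\partial\partial\nu$ are $O(\epsilon)$, while $\nu_{\alpha\alpha}=O(1)$. Also $|\nabla\theta|\le C\epsilon e^{2\nu}$.

Choose $\nu_1$ so that $\mathrm{Re}\,\alpha\ge\alpha_1+1$ on the slice $\nu=\nu_1$. Choose $N$ so that Theorem 2 covers a neighbourhood of this slice. For a small fixed $r_1$, the set

$$\nu\ge\nu_1\ \text{real},\qquad |\mathrm{Im}\,\phi|\le r_1e^{\nu_1-\nu}$$

lies in the interior of $\mathcal T$, with a margin proportional to $\varrho$.

From now on $\partial$ is taken at fixed $\nu$. The principal part of $\Box/(\nabla\nu)^2$ is $D^2-(\Gamma^2)_{jk}\partial_j\partial_k$, where

$$D=\partial_\nu+B\cdot\partial,\qquad B=\frac{\nabla\nu\cdot\nabla\phi}{(\nabla\nu)^2},\qquad \Gamma=\left(\frac{\mathbb 1}{(\nabla\nu)^2}+BB^T\right)^{1/2}.$$

Both $B$ and the symmetric matrix $\Gamma$ are real at real points, and their $\phi$-derivatives are $O(\epsilon)$. The vector $X=2\nabla\theta/(\nabla\nu)^2$ is tangent to the slices, by (20). Consequently

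$$|\mathrm{Im}\,B|+|\mathrm{Im}\,\Gamma|+e^{-3\nu}|X|\le C\epsilon e^{-\nu}.\tag{30}$$

**The error.** We adapt the energy method used for the propagation of analyticity [24]. Put $v=w-\sum_\pm A_\pm e^{\pm i\sigma/\hbar}$. The last term of (22) equals $(\nabla\sigma)^2=e^{6\nu}(\nabla\nu)^2$, and (9) gives

$$\mathcal Pv=-\hbar^2\sum_\pm e^{\pm i\sigma/\hbar}\Box A_\pm.$$

The exponentials have modulus one, since $\nu$ is real. The vector $Y=(Y_0,Y_1,Y_2)=(e^{3\nu}v,\ \hbar Dv,\ \hbar\Gamma\partial v)$ therefore satisfies

$$\begin{aligned}DY_0&=\hbar^{-1}e^{3\nu}Y_1+3Y_0,\\ DY_1&=-\hbar^{-1}e^{3\nu}Y_0+(\Gamma\partial)\cdot Y_2-e^{-3\nu}X\cdot\partial Y_0+O(|Y|+\hbar),\\ DY_2&=\Gamma\partial Y_1+O(|Y|).\end{aligned}$$

The two $O$-terms have constants $C_*$, uniform in $\mathrm{Re}\,\phi$ and $\hbar$.

Take the $L^2$ norm on a plane $\mathrm{Im}\,\phi=\eta$, with weight $e^{-2|\mathrm{Re}\,\phi-x_0|}$. In the time derivative of this norm, the terms in $\hbar^{-1}$ cancel. The real parts of $B$ and $\Gamma$ give bounded terms after integration by parts. By (30),

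$$\frac{d}{d\nu}\|Y\|\le C_*\|Y\|+C\epsilon e^{-\nu}\|\partial Y\|+C_*\hbar.\tag{31}$$

At $\nu_1$ we have $Y=O(\hbar^{1/2})$. Indeed, (25) bounds $W$, equation (23) then bounds $\hbar^2W_{tt}$, and interpolation bounds $\hbar W_t$. At fixed $\hbar$, $Y$ is bounded on finite time intervals, because for bounded $V$ one may take $\lambda=0$ in (6).

Integrate (31) and apply the Lemma with

$$\mathcal M=\sup_{|\eta|\le r}\|Y\|,\qquad T=e^{-\nu_1}-e^{-\nu},\qquad c=r_1e^{\nu_1},\qquad K=C\epsilon.$$

The condition $c\ge16K$ holds for small $\epsilon$, *independently of the final time*, which affects only $J$ and $\delta$. Thus $\|Y\|\le C_*\hbar^{1/2}$ near the real plane. The mean value inequality gives (16).

Finally, $\nabla\theta\cdot\nabla\sigma=0$. So $\theta$ is constant along the integral curves of $\nabla\sigma$, and (13) at the nucleation surface gives (26). ∎

In the usual WKB reading, these curves are the classical histories. Their weight is $e^{2\theta/\hbar}$, whose exponent at leading order in slow roll is $3/(8\hbar G^2\mathcal V(\phi_*))$. It is set by the potential at nucleation, however far the field has rolled since.

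## 6 Conclusions. Derivations in comparison

In [2, 3] the HH wave function was identified with the propagator from zero size of one solvable oscillator. We have shown that propagation from zero size yields the HH state for closed universes with any number of fields and general analytic slow-roll potentials. The result includes the exponential weight, the phase and the prefactor.

The condition $\Psi\to1$ and the leading weight are old [11-13], and so are the instantons [14-16]. The new result is that the exact solution and the instanton sum agree, with a controlled error.

For this state, that settles the choice left open in [16]. Of the four related instantons with exponents $\pm S_+$ and $\pm S_-$, the HH pair gives the leading behaviour, and no saddle of larger weight contributes. The selection postulated in [17] is derived here, in minisuperspace. Unlike in [9], no initial value has to be adjusted to the final data.

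The authors of [2] introduced projective holography to explain how a universe with imaginary time becomes one with real time. In the present model no further mechanism is needed. The definition (5) is real and contains no time at all. Complex time appears only in its asymptotics, where the two instantons meet at a fold and (14) carries one regime smoothly into the other.

The results have definite limits. They concern the homogeneous sector, with the operator ordering (3). Theorems 2 and 3 require analytic potentials, and their constants have not been evaluated. Theorem 3 does not cover reheating into a vacuum of zero energy. Exponentially smaller contributions, such as those debated in [5, 6], lie below our error term. The normalization of no-boundary probabilities [25] is a separate question which we have not addressed.
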